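\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}^2}
\newcommand{\cS}{\mathcal{S}^2}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\argmax}{argmax}

\title{Switching Games with Free Loops: Selection of the Value by the Relative Speed of the Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-sum switching games without the no free loop property. Their Bellman--Isaacs system may then have a continuum of solutions. For non-Markovian data and arbitrary non-negative It\^o switching costs, we prove that the values of the games in which the players may move at rates $n$ and $m$ converge whenever $n,m\to\infty$ and $n/(n+m)\to\theta\in[0,1]$. The limit is the unique solution of a system of reflected backward SDEs with a refined Skorokhod condition. Convergence can fail for merely continuous costs. For constant costs, we also prove convergence when the modes control the drift and the volatility, and more generally for every semialgebraic monotone coupling of degenerate Isaacs equations.
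\end{abstract}

\noindent{\bf AMS Classification subjects}: 49N70, 49L25, 60H30, 91A15, 35B25.

\medskip\noindent{\bf Keywords}: Switching games, interconnected obstacles, free loops, penalization, backward stochastic differential equation, selection principle, viscosity solution.

\section{Introduction}

This paper deals with zero-sum games in which a maximizer chooses a mode $i\in\Gamma^1$, a minimizer chooses a mode $j\in\Gamma^2$, and each change of mode is paid to the opponent. The value is expected to solve the following system of backward SDEs (BSDEs) with interconnected bilateral obstacles: for every $(i,j)$,
\begin{equation}\label{main}
\left\{\begin{array}{l}
Y^{ij}_t=\xi^{ij}+\int_t^Tf^{ij}(s,Y_s,Z^{ij}_s)ds+\int_t^Td(K^{ij,+}_s-K^{ij,-}_s)-\int_t^TZ^{ij}_sdB_s,\\[3pt]
L^{ij}[Y]\le Y^{ij}\le U^{ij}[Y],\\[3pt]
\int_0^T(Y^{ij}-L^{ij}[Y])dK^{ij,+}=\int_0^T(U^{ij}[Y]-Y^{ij})dK^{ij,-}=0.
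\end{array}\right.
\end{equation}
Here $L^{ij}[y]=\max_{i'\ne i}(y^{i'j}-\underline g_{ii'})$ and $U^{ij}[y]=\min_{j'\ne j}(y^{ij'}+\bar g_{jj'})$, where $\underline g$ and $\bar g$ are the switching costs.

The theory rests on the \emph{no free loop property}: along any loop of pairs of modes, the total amounts paid by the two players must differ. This excludes the simplest game of all, in which every switch has the same price. In that game \eqref{main} may have a continuum of solutions (Example \ref{pennies}), so the Bellman--Isaacs system does not determine a value.

Our objective is to find what determines the value when no condition on loops is imposed. We let the players move at the jump times of two Poisson clocks with rates $n$ and $m$. The value of this game solves the doubly penalized system
\begin{equation}\label{pen}
Y^{ij}_t=\xi^{ij}+\int_t^T\big\{f^{ij}(s,Y_s,Z^{ij}_s)+n(L^{ij}[Y]-Y^{ij})_s^+-m(Y^{ij}-U^{ij}[Y])_s^+\big\}ds-\int_t^TZ^{ij}_sdB_s,
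\end{equation}
and we determine all its limits as $n,m\to\infty$.

Switching games were studied by PDE methods by Yamada (1983) \cite{Ya}, Yong (1990) \cite{Yo}, Ishii and Koike (1991) \cite{IK} and Tang and Hou (2007) \cite{TH}. Hu and Tang (2015) \cite{HT} proved existence for \eqref{main} with constant costs and a bounded generator, and left uniqueness open. In the Markovian case, Djehiche, Hamad\`ene and Morlais (2015) \cite{DHM} showed that the two iterated limits of \eqref{pen} solve a min-max and a max-min system of variational inequalities. They asked how these two limits are related to each other and to the game, and how to solve \eqref{main}. Djehiche, Hamad\`ene, Morlais and Zhao (2017) \cite{DHMZ} proved that the limits coincide under further assumptions, notably smooth costs for one player. Hamad\`ene, Martyr and Moriarty (2019) \cite{HMM} identified a solution of \eqref{main} with the value, and Hamad\`ene and Mu (2020) \cite{HM} obtained further existence and uniqueness results. To our knowledge, all the known uniqueness results exclude free loops. The interpretation of penalization by Poisson clocks appears in \cite{LW,LS}. The closest precedent for our limit is the revision value of Gensbittel, Lovo, Renault and Tomala (2018) \cite{GLRT}, which concerns a fixed matrix game with free moves and a terminal payoff only.

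The main result is Theorem \ref{mainthm}. The scheme \eqref{pen} converges as soon as the relative speed $n/(n+m)$ has a limit $\theta\in[0,1]$. The limit $Y^\theta$ is the only solution of \eqref{main} whose reflection derives from a potential, in the sense of Definition \ref{def}. The data are non-Markovian, the generator is only Lipschitz, and the costs are any non-negative It\^o processes. The two limits of \cite{DHM} are the ends of the continuous arc $\theta\mapsto Y^\theta$. For $0<\theta<1$ the potential yields strategies that are asymptotically optimal and do not depend on the rates. The costs in \cite{DHM} are only continuous, and Proposition \ref{counter} shows that our theorem is false in that generality.

A second result, Theorem \ref{pdethm}, treats games in which the modes control a degenerate diffusion. There the rules of switching do not depend on the state, but they may be those of any finite stochastic game.

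The difficulty is that \eqref{pen} is not monotone when $n$ and $m$ increase together, and that the admissible reflections form a non-convex set, so weak limits do not suffice. We use the upper and lower limits of the scheme, as Barles and Perthame \cite{BP} do for PDEs. These limits are semimartingales, hence have a drift at almost every point. We then use each limit as its own test process, after perturbing it by a corrector in the manner of Evans \cite{Ev}. The corrector comes from resolvents, as in nonlinear semigroup theory \cite{BrP}. In Theorem \ref{pdethm} the resolvents converge by semialgebraicity, an idea due to Bewley and Kohlberg \cite{BK}.

Section 2 contains the assumptions and the notion of solution. Section 3 gives estimates on the scheme, and Section 4 a comparison result. The main theorem and its consequences are proved in Section 5. Section 6 is devoted to mode-dependent dynamics. Four auxiliary results are collected in the Appendix.

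\section{Preliminaries and notation}

Let $\Gamma^1,\Gamma^2$ be finite sets, $\Gamma=\Gamma^1\times\Gamma^2$ and $\Lambda=|\Gamma|$. Elements of $\Gamma$ are written $a,b$. On $\R^\Lambda$ we use the maximum norm and the componentwise order, and $\argmax y$ is the set of indices of the largest components of $y$.

An \emph{arc of type 1} joins $a=(i,j)$ to $b=(i',j)$ with $i'\neq i$. An \emph{arc of type 2} joins $a=(i,j)$ to $b=(i,j')$ with $j'\ne j$. Given costs $g=(\underline g,\bar g)\ge0$ and $y\in\R^\Lambda$, the \emph{excess} of an arc is
$$
e_{ab}(g,y)=y^b-y^a-\underline g_{ii'}\ \text{ (type 1)},\qquad e_{ab}(g,y)=y^a-y^b-\bar g_{jj'}\ \text{ (type 2)}.
$$
Let $D(g)$ be the set of $y$ for which all excesses are $\le0$, that is, $L[y]\le y\le U[y]$. For $y\in D(g)$, let $E(g,y)$ be the set of arcs with zero excess. Sets of this form are called \emph{contact sets}.

Let $P^a(g,y)$ (resp. $N^a(g,y)$) be the maximum of $e_{ab}(g,y)^+$ over the arcs of type 1 (resp. 2) issued from $a$. The penalty in \eqref{pen} is $G_{n,m}=nP-mN$. For a set $E$ of arcs, define in the same way
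$$
P^a_E(w)=\max_{(a,b)\in E\text{ of type }1}(w^b-w^a)^+,\qquad N^a_E(w)=\max_{(a,b)\in E\text{ of type }2}(w^a-w^b)^+,
$$
with $\max\emptyset=0$. Put $G^E_{n,m}=nP_E-mN_E$ and $E[w]=\{(a,b)\in E:\ w^a=w^b\}$. If $y\in D(g)$ and $E=E(g,y)$, then
\begin{equation}\label{local}
P(g,y+w)=P_E(w)\quad\text{and}\quad N(g,y+w)=N_E(w)\quad\text{for all small }w.
\end{equation}
The maps $G=G_{n,m}(g,\cdot)$ and $G=G^E_{n,m}$ vanish at $0$ and satisfy
\begin{equation}\label{mp}
a\in\argmax(y-y')\ \Longrightarrow\ G^a(y)\le G^a(y').
\end{equation}

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$, with completed natural filtration $(\mathcal F_t)$, and let $\E_t=\E[\,\cdot\,|\mathcal F_t]$. We write $\cH$ for the predictable processes with $\E\int_0^T|w_t|^2dt<\infty$, and $\cS$ for the continuous adapted processes with $\E\sup_t|w_t|^2<\infty$. For processes, ``a.e.'' refers to $d\P\otimes dt$, and we always take predictable versions. The following assumptions hold in Sections 3 to 5.
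\begin{enumerate}
\item[(H1)] Each $f^a(t,\omega,y,z)$, with $(y,z)\in\R^\Lambda\times\R^d$, is predictable and uniformly Lipschitz in $(y,z)$, and $f^a(\cdot,0,0)\in\cH$.
\item[(H2)] The costs are non-negative, and $dg_t=\alpha_tdt+\beta_tdB_t$ with $\alpha,\beta\in\cH$.
\item[(H3)] $\xi\in L^2(\mathcal F_T)$ and $\xi\in D(g_T)$.
\end{enumerate}
We write $f(t,Y,Z)$ for the vector $(f^a(t,Y,Z^a))_a$. We call $f$ \emph{quasi-monotone} if $f^a$ is non-decreasing in $y^b$ for $b\ne a$. This is assumed only where stated. A solution of \eqref{main} consists of $(Y,Z)\in\cS\times\cH$ and continuous adapted non-decreasing processes $K^\pm$.

The admissible reflections at a contact set $E$ are
\begin{align*}
\cK^\theta(E)&=\{\theta P_E(u)-(1-\theta)N_E(u):\ u\in\R^\Lambda\},\qquad 0<\theta<1,\\
\cK^1(E)&=\{P_{E[u]}(v)-N_E(u):\ u,v\in\R^\Lambda,\ P_E(u)=0\},\\
\cK^0(E)&=\{P_E(u)-N_{E[u]}(v):\ u,v\in\R^\Lambda,\ N_E(u)=0\}.
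\end{align*}
We call $u$ a \emph{potential}.

\begin{defi}\label{def}
A \emph{$\theta$-solution} is a triple $(Y,Z,k)\in\cS\times\cH\times\cH$ such that
$$
\left\{\begin{array}{l}
dY_t=-(f(t,Y_t,Z_t)+k_t)dt+Z_tdB_t,\qquad Y_T=\xi,\\
Y_t\in D(g_t)\quad\text{and}\quad k_t\in\cK^\theta(E(g_t,Y_t))\quad\text{a.e.}
\end{array}\right.
$$
A \emph{$\theta$-subsolution} is an adapted RCLL process $Y$ with $\E\sup_t|Y_t|^2<\infty$, $Y_T=\xi$, $Y_t\in D(g_t)$ a.e., and
$$dY_t=-(f(t,Y_t,Z_t)+k_t)dt+dA_t+Z_tdB_t,$$
where $A$ is non-decreasing and, a.e., $k_t$ is at most some element of $\cK^\theta(E(g_t,Y_t))$. For a \emph{$\theta$-supersolution}, $A$ is non-increasing and $k_t$ is at least some element of that set.
\end{defi}

If $k\in\cK^\theta(E)$ and $k^a>0$ (resp. $k^a<0$), then $E$ contains an arc of type 1 (resp. 2) issued from $a$. Hence every $\theta$-solution solves \eqref{main}, with $dK^\pm=k^\pm dt$.

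\begin{ex}\label{pennies}
Let $\Gamma^1=\Gamma^2=\{1,2\}$, $f^{ij}=(-1)^{i+j}$ and $\xi=0$, and let every switch cost $c\in(0,2T)$. Put $Y^{ij}_t=(-1)^{i+j}(T-t)$ for $t\ge T-c/2$, and
$$Y^{ij}_t=(-1)^{i+j}c/2+(2\theta-1)(T-t-c/2)\qquad\text{for }t\le T-c/2.$$
For $0<\theta<1$ this is a $\theta$-solution, with potential $u^{ij}=2\cdot\ind_{\{i=j\}}$. All these functions solve \eqref{main}, as well as the min-max and max-min systems of \cite{DHM}.
\end{ex}

\section{The approximation scheme}

For $n,m\ge1$, system \eqref{pen} has a unique solution $(Y^{n,m},Z^{n,m})\in\cS\times\cH$ by Pardoux and Peng \cite{PP}. Constants $C$ never depend on $(n,m)$.

We first show that the two penalties cannot cancel each other. Related estimates are proved in \cite{HT,DHMZ} under triangle inequalities on the costs. The weights $s^{-1/2}$ below make those inequalities unnecessary. For a path $\gamma=(i_0,\dots,i_s)$ in $\Gamma^1$, with $s\ge1$ and distinct consecutive terms, and for $j\in\Gamma^2$, consider the linear form
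$$
\ell_{\gamma,j}(g,y)=s^{-1/2}\Big(y^{i_sj}-y^{i_0j}-\sum_{q=1}^s\underline g_{i_{q-1}i_q}\Big).
$$
Put $\Psi=\sup_{\gamma,j}\ell_{\gamma,j}^+$. Paths of length one give $|P|\le\Psi$. Since $g\ge0$, erasing a loop increases a positive $\ell_{\gamma,j}$. So $\Psi$ is a maximum over the finitely many self-avoiding paths.

\begin{lem}\label{paths}
There is $c=c(\Lambda)>0$ such that, if $\Psi(g,y)=\ell_{\gamma,j}(g,y)>0$, then
$$\ell_{\gamma,j}\big(0,G_{n,m}(g,y)\big)\le-cn\Psi(g,y).$$
Consequently, for all $g\ge0$ and all $y$,
\begin{equation}\label{nocancel}
n|P(g,y)|+m|N(g,y)|\le C|G_{n,m}(g,y)|.
\end{equation}
\end{lem}

\begin{proof}
Let $a=(i_0,j)$ and $b=(i_s,j)$. The excesses along the path add up to $\sqrt s\,\Psi$. Adding an arc at the end of the path, or removing its first arc, gives by maximality
$$P^b\le(\sqrt{s+1}-\sqrt s)\Psi,\qquad P^a\ge(\sqrt s-\sqrt{s-1})\Psi.$$
Maximality in $j$ gives $y^{i_0j}-y^{i_0j'}\le y^{i_sj}-y^{i_sj'}$ for all $j'$, hence $N^a\le N^b$. Therefore
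$$G^b_{n,m}-G^a_{n,m}\le-n\,(2\sqrt s-\sqrt{s-1}-\sqrt{s+1})\,\Psi.$$
The bracket is positive and $s\le\Lambda$, which proves the first claim. It yields $cn|P|\le2|G_{n,m}|$, and $m|N|\le n|P|+|G_{n,m}|$.
\end{proof}

\begin{prop}\label{est}
Let $(Y,Z)=(Y^{n,m},Z^{n,m})$.
\begin{enumerate}
\item[(i)] We have $|Y_t|^2\le C\,\E_t[|\xi|^2+\int_0^T|f(s,0,0)|^2ds]$. If $(Y',Z')$ solves \eqref{pen} with another generator $f'$ and $1<q\le2$, then
$$|Y_t-Y'_t|^q\le C_q\,\E_t\int_t^T|f-f'|^q(s,Y'_s,Z'_s)\,ds.$$
\item[(ii)] Let $\varphi=|f(\cdot,Y,Z)|+|\alpha|$ and $\varphi^*_t=\sup_{h>0}h^{-1}\int_t^{(t+h)\wedge T}\varphi_sds$. Then
$$n|P(g_t,Y_t)|+m|N(g_t,Y_t)|\le C\,\E_t[\varphi_t^*].$$
\item[(iii)] The processes $Z$ and $G_{n,m}(g,Y)$ are bounded in $\cH$, uniformly in $(n,m)$. If $(Y',Z')$ solves \eqref{pen} with the same data and other rates, then
$$\|Y-Y'\|_{\cS}^2+\|Z-Z'\|_{\cH}^2\le C\|Y-Y'\|_{\cH}.$$
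\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma \ref{A1} to the processes $\pm(Y^a-Y'^a)$. By \eqref{mp}, the penalties have the favourable sign at a maximizing index, so we may take $d\rho=|f-f'|(t,Y',Z')dt$. H\"older's inequality brings us back to $\P$, because the Girsanov kernel is bounded. The first bound follows in the same way by comparing $Y$ with $0$.

(ii) Apply Lemma \ref{A1} to the processes $\ell_{\gamma,j}(g_t,Y_t)$, with $\gamma$ self-avoiding. By Lemma \ref{paths}, the drift of a positive maximal one is at least $cn\Psi-C\varphi$. By (H3), $\Psi$ vanishes at $T$. Hence
$$n\Psi(g_t,Y_t)\le C\,\E_t\int_t^Tne^{-cn(s-t)}\varphi_sds\le C\,\E_t[\varphi^*_t].$$
The bound on $N$ follows by exchanging the players and changing signs.

(iii) By (i), (ii) and the Hardy--Littlewood maximal inequality, $\|G_{n,m}(g,Y)\|_{\cH}\le C(1+\|Z\|_{\cH})$. It\^o's formula for the squared components of $Y$ then gives $\|Z\|^2_{\cH}\le C(1+\|Z\|_{\cH})$. Thus the drifts are bounded in $\cH$. The last bound follows from It\^o's formula for the squared components of $Y-Y'$ and the Burkholder--Davis--Gundy inequality.
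\end{proof}

\section{A comparison result}

We now fix $\theta\in[0,1]$ and a sequence with
\begin{equation}\label{seq}
n_r\to\infty,\qquad m_r\to\infty,\qquad n_r/(n_r+m_r)\to\theta.
\end{equation}
We write $G_r$, $G_r^E$, $Y^r$, $Z^r$ for the corresponding objects.

\begin{lem}\label{cones}
Let $E$ be a contact set.
\begin{enumerate}
\item[(i)] The following are equivalent: (a) $k\in\cK^\theta(E)$; (b) $G^E_r(w_r)\to k$ for some sequence $w_r\to0$; (c) $k$ is a cluster point of $G_r^E(w_r)$ for some sequence $(w_r)$. In particular, $\cK^\theta(E)$ is closed.
\item[(ii)] If $y,y'\in D(g)$, $k\in\cK^\theta(E(g,y))$ and $k'\in\cK^\theta(E(g,y'))$, then $k^a\le k'^a$ for some $a\in\argmax(y-y')$.
\item[(iii)] For every $k_0\in\R^\Lambda$ there is $p=p(E,k_0)$ such that $|p|\le|k_0|$, $P_E(p)=N_E(p)=0$, the set $E[p]$ is a contact set, and
$$k_0+p\in\cK^\theta(E)\cap\cK^\theta(E[p]).$$
\end{enumerate}
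\end{lem}

\begin{proof}
By \eqref{local}, \eqref{nocancel} and homogeneity,
\begin{equation}\label{nocancelE}
n|P_E(w)|+m|N_E(w)|\le C|G^E_{n,m}(w)|.
\end{equation}
Moreover, any $w$ can be \emph{compressed}. Let $\delta=\max(|P_E(w)|,|N_E(w)|)$. Order the components of $w$, reduce to $\delta$ each gap larger than $\delta$ between consecutive values, and subtract the smallest value. An arc of $E$ with positive excess spans no such gap, so $P_E(w)$ and $N_E(w)$ are unchanged. The new vector has norm at most $\Lambda\delta$. The same device shows that $P_{E'}$ and $N_{E'}$ have closed ranges, for every set $E'$ of arcs.

(i) Assume (a). If $0<\theta<1$, take $w_r=u/(n_r+m_r)$. If $\theta=1$, take $w_r=u/m_r+v/n_r$. Then $m_rN_E(w_r)\to N_E(u)$. The arcs of type 1 in $E\setminus E[u]$ have $u^b<u^a$, so $n_rP_E(w_r)=P_{E[u]}(v)$ for large $r$. The case $\theta=0$ is symmetric. Thus (b) holds, and (b) implies (c).

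Assume (c) and pass to a subsequence. By \eqref{nocancelE} and compression, we may assume that $|w_r|\le C/\min(n_r,m_r)$. If $0<\theta<1$, any cluster point $u$ of $(n_r+m_r)w_r$ is a potential for $k$. If $\theta=1$, we may assume that $m_rw_r\to u$. Since $n_rP_E(w_r)$ is bounded, $P_E(u)=0$. For large $r$ we then have $n_rP_E(w_r)=P_{E[u]}(n_rw_r)$, and this converges to $k+N_E(u)$. As the range of $P_{E[u]}$ is closed, (a) holds. The case $\theta=0$ is again symmetric. Finally, the set described by (c) is closed by a diagonal argument.

(ii) By (i) and \eqref{local}, $G_r(g,y+w_r)\to k$ and $G_r(g,y'+w'_r)\to k'$ for some $w_r,w'_r\to0$. Some index $a$ maximizes $y+w_r-y'-w'_r$ for infinitely many $r$. It lies in $\argmax(y-y')$, and \eqref{mp} gives $k^a\le k'^a$.

(iii) Let $\lambda=n_r+m_r$. The map $w\mapsto w+G_r^E(w)/\lambda$ is nonexpansive and fixes $0$, since each of its components is a convex combination of a maximum and a minimum of components of $w$. So $w\mapsto(\lambda w+G_r^E(w)-k_0)/(1+\lambda)$ is a contraction. Its fixed point satisfies
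$$G^E_r(p_r)=k_0+p_r,\qquad|p_r|\le|k_0|.$$
Let $p$ be the limit of a subsequence. Then $k_0+p\in\cK^\theta(E)$ by (i), and $P_E(p)=N_E(p)=0$ by \eqref{nocancelE}. If $E=E(g,y)$, then $E[p]=E(g,y+\eps p)$ for small $\eps>0$. The arcs of $E\setminus E[p]$ satisfy $e_{ab}(0,p)<0$, so $G^E_r(p_r)=G^{E[p]}_r(p_r)$ far along the subsequence. Now apply (i) to $E[p]$.
\end{proof}

\begin{thm}\label{comp}
There is at most one $\theta$-solution. If $f$ is quasi-monotone, every $\theta$-subsolution $Y$ and every $\theta$-supersolution $Y'$ satisfy $Y\le Y'$.
\end{thm}

\begin{proof}
We start with the second claim. Let $X=Y-Y'$ and $M=\max_a(X^a)^+$. By Lemma \ref{cones}(ii), a.e. there is $a\in\argmax X_{t-}$ with $k^a_t\le k'^a_t$. Select the first such index, or the first maximizing index if there is none. For this index, quasi-monotonicity gives
$$f^a(t,Y_t,Z^a_t)-f^a(t,Y'_t,Z'^a_t)\le CM_t+C|Z^a_t-Z'^a_t|\qquad\text{a.e. on }\{M_t>0\}.$$
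The process $A-A'$ is non-decreasing and $M_T=0$. So Lemma \ref{A1} with $\rho=0$ gives $M=0$.

For two $\theta$-solutions, apply the same argument to the processes $\pm X^a$. Then $M=|X|$, and the displayed bound needs only (H1).
\end{proof}

\section{Convergence of the scheme}

We begin with generators that satisfy
\begin{equation}\label{dom}
f\text{ does not depend on }y,\quad\text{and}\quad|f(t,z)|\le\phi_t\ \text{ for some }\phi\in\cH.
\end{equation}

\begin{prop}\label{sub}
Assume \eqref{dom}. There is a $\theta$-subsolution $\bar Y$ such that $\bar Y_t=\limsup_rY^r_t$ a.s. for all $t$ outside a countable set. Its process $\bar k$ can be chosen so that, a.e.,
\begin{equation}\label{key}
|p(E(g_t,\bar Y_t),k_0)^-|\le2|\bar k_t-k_0|\qquad\text{for all }k_0\in\Q^\Lambda.
\end{equation}
Likewise, $\liminf_rY^r$ defines a $\theta$-supersolution $\underline Y$, for which \eqref{key} holds with $p^+$, $\underline Y$ and $\underline k$.
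\end{prop}

\begin{proof}
We treat the upper limit. The lower limit is obtained by reversing all signs.

\medskip\noindent{\bf Step 1. The upper limit is a semimartingale.}
By Proposition \ref{est}(ii) and \eqref{dom}, there is $\kappa\in\cH$, independent of $r$, such that
$$|f(t,Z^r_t)|+n_r|P(g_t,Y^r_t)|+m_r|N(g_t,Y^r_t)|\le\kappa_t\quad\text{a.e.}$$
Hence $S=\sup_{r,t}|Y^r_t|$ is in $L^2$, and $Y^{r,a}+\int_0^\cdot\kappa\,ds$ is a submartingale. By Fatou's lemma, so is $\limsup_rY^{r,a}+\int_0^\cdot\kappa\,ds$. Taking right limits along the rationals, we get an RCLL process $\bar Y$ with $\bar Y_T=\xi$. It equals $\limsup_rY^r_t$ a.s. at every $t$ where the expectations of these submartingales are right-continuous. We call such times \emph{good}. All times but countably many are good.

By the Doob--Meyer decomposition and martingale representation,
$$d\bar Y_t=-(f(t,\bar Z_t)+\bar k_t)dt+dA_t+\bar Z_tdB_t.$$
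Here $\E\int_0^T|\bar k_t|dt<\infty$, and $A$ is predictable, integrable, non-decreasing and carried by a predictable $d\P\otimes dt$-null set. The excesses of $Y^r_t$ are at most $\kappa_t/\min(n_r,m_r)$. An inequality $y^b\le y^a+c$ passes to upper limits, so $\bar Y_t\in D(g_t)$ a.e.

\medskip\noindent{\bf Step 2. A test process built from $\bar Y$.}
Fix a contact set $E$, a vector $k_0\in\Q^\Lambda$ and a rational $\eta>0$. Let $p=p(E,k_0)$. By Lemma \ref{cones} there are $w_r\to0$ with $G_r^{E[p]}(w_r)\to k_0+p$. Let $O$ be the predictable set on which $e_{ab}(g_t,\bar Y_{t-})$ is zero for the arcs of $E$ and less than $-\eta$ for the other arcs.

Let $s<s'$ be good times such that $h=s'-s$ satisfies $2h|p|\le\eta$. On $[s,s']$, put
$$y_t=\bar Y_t+(s'-t)p,\qquad X^r_t=Y^r_t-y_t-w_r,\qquad M^r_t=\max_a(X^{r,a}_t)^+.$$
Then
$$dX^r_t=-\big(f(t,Z^r_t)-f(t,\bar Z_t)+G_r(g_t,Y^r_t)-\bar k_t-p\big)dt-dA_t+(Z^r_t-\bar Z_t)dB_t.$$
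Let $\eps^r_t=|G_r(g_t,y_t+w_r)-k_0-p|$. For $a\in\argmax X^r_t$, property \eqref{mp} and the bound by $\kappa$ give
$$G^a_r(g_t,Y^r_t)-k_0^a-p^a\le\min(\eps^r_t,\ \kappa_t+2|k_0|).$$
So Lemma \ref{A1} applies with $\mu=0$ and
$$d\rho^r_t=\big(\min(\eps^r_t,\kappa_t+2|k_0|)+|\bar k_t-k_0|\big)dt+\sum_adA^a_t.$$
A.e. on $O$, for $t<s'$, we have $y_t\in D(g_t)$ and $E(g_t,y_t)=E[p]$. By \eqref{local}, $\eps^r_t\to0$ there. Hence $\limsup_r\E_s[\rho^r_{s'}-\rho^r_s]\le\E_s[\rho_{s'}-\rho_s]$, where
$$d\rho_t=\big((\kappa_t+2|k_0|)\ind_{O^c}+|\bar k_t-k_0|\big)dt+\sum_adA^a_t.$$
The process $\rho$ depends neither on $r$ nor on $(s,s')$.

Normalize the Girsanov density of Lemma \ref{A1} to be $1$ at time $s$. Let $\tau_r$ be the first time it reaches $2$, or $s'$ if this is earlier. The kernel is bounded uniformly in $r$, so the Burkholder--Davis--Gundy inequality with exponent $8$ gives $\P(\tau_r<s'\,|\,\mathcal F_s)\le Ch^4$. Since $M^r\le2S+T|p|+|w_r|$, the Cauchy--Schwarz inequality yields
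$$M^r_s\le2\,\E_s\big[M^r_{s'}+\rho^r_{s'}-\rho^r_s\big]+C'h^2\,(1+\E_sS^2)^{1/2},$$
with $C'$ independent of $r$, $s$ and $s'$. As $s$ and $s'$ are good, $M^r_{s'}\to0$ and $\limsup_rM^r_s=h|p^-|$. By dominated convergence,
\begin{equation}\label{incr}
|p^-|\le2h^{-1}\E_s[\rho_{s'}-\rho_s]+C'h\,(1+\E_sS^2)^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 3. Differentiation.}
Apply \eqref{incr} along nested partitions whose mesh tends to $0$ and whose interior points are good. We have $\sup_s\E_sS^2<\infty$ a.s., and $A$ is singular. So Lemma \ref{A2} gives $|p^-|\le2|\bar k_t-k_0|$ a.e. on $O$. There are countably many triples $(E,k_0,\eta)$, and \eqref{key} follows.

Finally, fix $(t,\omega)$ at which \eqref{key} holds, put $E=E(g_t,\bar Y_t)$, and let $k_0\to\bar k_t$. The vectors $k_0+p(E,k_0)$ are bounded and lie in the closed set $\cK^\theta(E)$. By \eqref{key}, each of their cluster points is at least $\bar k_t$. Thus $\bar Y$ is a $\theta$-subsolution.
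\end{proof}

\begin{prop}\label{core}
Under \eqref{dom}, $(Y^r,Z^r)$ converges in $\cS\times\cH$, and its limit is a $\theta$-solution.
\end{prop}

\begin{proof}
Theorem \ref{comp} gives $\bar Y\le\underline Y$. So $Y^r$ converges a.e., and in $\cH$ by domination. By Proposition \ref{est}(iii), $(Y^r,Z^r)$ converges in $\cS\times\cH$ to some $(Y,Z)$, and a subsequence of $G_r(g,Y^r)$ converges weakly in $\cH$ to some $k$. Thus $dY=-(f(t,Z)+k)dt+ZdB$ and $Y=\bar Y=\underline Y$. By uniqueness of the semimartingale decomposition, $\bar k=\underline k=k$.

The two forms of \eqref{key} now give $|p(E(g_t,Y_t),k_0)|\le2|k_t-k_0|$. Letting $k_0\to k_t$, we find that $k_t$ belongs to the closed set $\cK^\theta(E(g_t,Y_t))$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{mainthm}
Assume (H1)--(H3). For every $\theta\in[0,1]$ there is a unique $\theta$-solution $(Y^\theta,Z^\theta,k^\theta)$, and
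$$(Y^{n,m},Z^{n,m})\to(Y^\theta,Z^\theta)\ \text{ in }\cS\times\cH\qquad\text{as }n,m\to\infty,\ \ \frac n{n+m}\to\theta.$$
The map $\theta\mapsto(Y^\theta,Z^\theta)$ is continuous. Its range is the set of all cluster points of the scheme as $n,m\to\infty$.
\end{thm}

\begin{proof}
Uniqueness is Theorem \ref{comp}. Fix a sequence satisfying \eqref{seq}.

\medskip\noindent{\bf Step 1.} Suppose that $f$ does not depend on $y$. Let $Y^{r,R}$ be the solution of \eqref{pen} in which each $z^a$ is replaced in $f^a$ by its projection on the ball of radius $R$. This generator satisfies \eqref{dom}. By Proposition \ref{est}(i) and (iii),
$$\E|Y^r_t-Y^{r,R}_t|^{3/2}\le C\,\E\int_0^T|Z^r_s|^{3/2}\ind_{\{|Z^r_s|>R\}}ds\le CR^{-1/2}.$$
By Proposition \ref{core}, $(Y^r)$ is therefore Cauchy in measure. It is dominated in $\cH$ by Proposition \ref{est}(i), so it converges in $\cH$.

\medskip\noindent{\bf Step 2.} For general $f$ and $V\in\cH$, let $\Phi_r(V)$ be the solution of \eqref{pen} with generator $f(t,V_t,z)$. By Proposition \ref{est}(i), the maps $\Phi_r$ are $\frac12$-Lipschitz for the norm $(\E\int_0^Te^{ct}|V_t|^2dt)^{1/2}$, with a large $c$ independent of $r$. They converge pointwise by Step 1. Hence their fixed points $Y^r$ converge in $\cH$. By Proposition \ref{est}(iii), $(Y^r,Z^r)$ converges in $\cS\times\cH$ to some $(Y,Z)$.

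\medskip\noindent{\bf Step 3.} The frozen generator $f(t,Y_t,Z_t)$ satisfies \eqref{dom}. By Proposition \ref{est}(i), the corresponding scheme also converges to $Y$. So $Y$ is a $\theta$-solution, by Proposition \ref{core}.

Finally, let $\theta_r\to\theta$. Choose $n_r,m_r\ge r$ such that $n_r/(n_r+m_r)$ is within $1/r$ of $\theta_r$ and $(Y^r,Z^r)$ is within $1/r$ of $(Y^{\theta_r},Z^{\theta_r})$. This sequence satisfies \eqref{seq}, which proves continuity. The last claim follows from the compactness of $[0,1]$.
\end{proof}

The next result locates the $\theta$-solutions among all the solutions of \eqref{main}. Its proof uses the loop argument of \cite[Lemma 4.1]{DHM}.

\begin{cor}\label{cor}
System \eqref{main} always has a solution. Moreover:
\begin{enumerate}
\item[(i)] If $f$ is quasi-monotone, then $Y^\theta$ is non-decreasing in $\theta$. If in addition neither player ever has a cycle of own switches with zero total cost, then every solution of \eqref{main} satisfies $Y^0\le Y\le Y^1$.
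\item[(ii)] If the no free loop property holds at all times, then the component $Y$ of a solution of \eqref{main} is unique, and $Y^{n,m}$ converges to it as $n,m\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Existence follows from Theorem \ref{mainthm}. If $f$ is quasi-monotone, Lemma \ref{A1} and \eqref{mp} show that $Y^{n,m}$ is non-decreasing in $n$ and non-increasing in $m$. So $Y^\theta$ is non-decreasing in $\theta$.

Let $y,y'\in D(g)$ and $S=\argmax(y-y')$. Call an arc issued from $S$ \emph{binding} if it is of type 1 and in $E(g,y)$, or of type 2 and in $E(g,y')$. Comparing its two excesses shows that a binding arc ends in $S$ and belongs to both contact sets.

For (ii), take $y=Y_t$ and $y'=Y'_t$ for two solutions. A cycle of binding arcs would be a free loop. So some $a\in S$ has no binding arc, and for this index $dK^{a,+}=dK'^{a,-}=0$. We conclude as in Theorem \ref{comp}. Then $Y^\theta$ does not depend on $\theta$, and the double sequence converges.

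For (i), take $y=Y_t$ and $y'=Y^1_t$. As player 1 has no cycle of zero cost, some $a\in S$ has no binding arc of type 1. Among these indices select one that maximizes $k^{1,a}_t$. We claim that $k^{1,a}_t\ge0$ a.e. Write $k^1_t=P_{E[u]}(v)-N_E(u)$, with $E=E(g_t,Y^1_t)$ and $P_E(u)=0$. Let $S'$ be the set of minimizers of $u$ over $S$. Arcs of type 2 in $E$ lead from $S$ to $S$, so $N_E(u)=0$ and $k^1_t\ge0$ on $S'$. Since $P_E(u)=0$, binding arcs of type 1 lead from $S'$ to $S'$. They form no cycle, so some index in $S'$ has none, and the claim follows. For the selected index $dK^{a,+}=0$ and $k^{1,a}\ge0$, so Lemma \ref{A1} gives $Y\le Y^1$. The inequality $Y^0\le Y$ is symmetric.
\end{proof}

\begin{rem}
In the Markovian setting of \cite{DHM}, (H2) holds if the costs are $\mathcal C^{1,2}$ with derivatives of polynomial growth. By a diagonal argument, the functions $\bar v=\lim_m\lim_nv^{n,m}$ and $\underline v=\lim_n\lim_mv^{n,m}$ of that paper are then the initial values of $Y^1$ and $Y^0$. This holds with or without free loops.
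\end{rem}

We return to the game, and assume that $f$ does not depend on $(y,z)$. Two Poisson clocks with rates $n$ and $m$ are independent of each other and of $B$. When a player's clock rings, that player may switch once, or stay at no cost. A strategy prescribes this choice predictably, as a function of the past of $B$, of the clocks and of the modes $(a_t)$. Starting from $a_0$, the payoff is
$$J=\E\Big[\xi^{a_T}+\int_0^Tf^{a_t}(t)dt-\text{costs paid by player 1}+\text{costs paid by player 2}\Big].$$
For $0<\theta<1$, let $u_t$ be a potential of $k^\theta_t$. By \eqref{nocancelE} and compression, we may choose it as a Borel function of $k^\theta_t$ and of the contact set, with $|u_t|\le C_\theta|k^\theta_t|$. The \emph{potential strategy} of player 1 (resp. 2) uses only arcs of type 1 (resp. 2) in $E(g_t,Y^\theta_t)$. It moves to an end point with the largest (resp. smallest) $u_t$, provided this increases (resp. decreases) $u_t$.

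\begin{thm}\label{game}
The game has the value $Y^{n,m,a_0}_0$, which converges to $Y^{\theta,a_0}_0$ under \eqref{seq}. If $0<\theta<1$ and $(n,m)=(\theta\lambda,(1-\theta)\lambda)$, then each player's potential strategy guarantees $Y^{\theta,a_0}_0$ up to $o(1)$ as $\lambda\to\infty$, uniformly over the strategies of the opponent.
\end{thm}

\begin{proof}
Let $dW=-(f+\psi)dt+\zeta dB$, with $\psi,\zeta\in\cH$. Write $a=a_{t-}$, let $b$ and $b'$ be the pairs of modes that players 1 and 2 would choose at time $t$, and set $e_{aa}=0$. It\^o's formula for $W^{a_t}_t$ gives
\begin{equation}\label{verif}
J=W_0^{a_0}+\E(\xi-W_T)^{a_T}+\E\int_0^T\big(ne_{ab}(g_t,W_t)-me_{ab'}(g_t,W_t)-\psi^a_t\big)dt.
\end{equation}
With $W=Y^{n,m}$, this shows that maximizing the excess is optimal for each player, and that the value is $Y_0^{n,m,a_0}$.

Next, let $\tilde u$ be a bounded adapted process with uniformly Lipschitz paths. Take $W=Y^\theta+\tilde u/\lambda$, so that $\psi=k^\theta+O(1/\lambda)$. Write $E=E(g_t,Y^\theta_t)$. If player 1 uses the potential strategy, then
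$$ne_{ab}(g_t,W_t)=\theta(\tilde u^b_t-\tilde u^a_t)\ge\theta P^a_E(u_t)-2|\tilde u_t-u_t|.$$
For any choice of player 2, $me_{ab'}(g_t,W_t)\le(1-\theta)\lambda N^a(g_t,W_t)$. By \eqref{local}, $\lambda N(g_t,W_t)$ converges boundedly to $N_E(\tilde u_t)$. So \eqref{verif} gives
$$J\ge Y_0^{\theta,a_0}-4\,\E\int_0^T|\tilde u_t-u_t|dt-o(1),$$
uniformly in the strategy of player 2. It remains to let $\tilde u\to u$ in $\cH$. The argument for player 2 is symmetric.
\end{proof}

\begin{prop}\label{counter}
There is a deterministic game with two modes per player, $f=0$ and continuous positive costs, such that (H3) holds and $Y_0^{n,n}$ does not converge.
\end{prop}

\begin{proof}
Let $T=1$, $s=1-t$ and $\xi^{ij}=2\cdot\ind_{\{i=j\}}$. Let $\mathbf C$ be the Cantor set, and let $2-c(s)$ be the Cantor function. Player 1 pays $\underline g(s)$ for each switch, and player 2 pays $\bar g(s)$. We take $(\underline g,\bar g)$ in the space $\mathcal X$ of continuous pairs that are $\ge c$, with equality on $\mathbf C$. This space is complete for the uniform distance.

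By symmetry, $Y^{11}=Y^{22}=x$ and $Y^{12}=Y^{21}=x-\delta$. For $m=n$, the scheme reads
$$\dot x=-n(\delta-\bar g)^+,\qquad\dot\delta=-n(\delta-\underline g)^+-n(\delta-\bar g)^+,\qquad x(0)=\delta(0)=2.$$
Thus $\delta$ is non-increasing and $\delta\ge c$. Let $s^*$ be the last point of $\mathbf C$ in $[0,s]$, and let $\omega$ be a modulus of continuity of $\underline g$. Then $c(s)=\underline g(s^*)$. Integrating the equation over $[(s^*-\eta)^+,s^*]$ gives
$$\delta(s)-c(s)\le\delta(s^*)-\underline g(s^*)\le\omega(\eta)+e^{-n\eta}\qquad\text{for all }\eta>0.$$
Hence $\delta\to c$ uniformly as $n\to\infty$. This uses only that $\bar g\ge c$.

Now replace $\bar g$ by $\bar g+\eps$. For large $n$ we have $\delta<\bar g+\eps$, so $x(1)=2$. Fix such an $n$, and replace $\bar g$ instead by $\bar g+\eps\min(1,R\,\mathrm{dist}(\cdot,\mathbf C))$. This pair lies in $\mathcal X$. Since $\mathbf C$ is Lebesgue-null, $x(1)>7/4$ for large $R$. Raising $\underline g$ in the same way gives $x(1)<5/4$, because for $\underline g+\eps$ and large $n$ we have $x=\delta$ and $\delta(1)\to1$.

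So for every $n_0$, the two open sets $\{x(1)>7/4\text{ for some }n\ge n_0\}$ and $\{x(1)<5/4\text{ for some }n\ge n_0\}$ are dense in $\mathcal X$. Baire's theorem gives a pair of costs that belongs to all of them.
\end{proof}

\section{Mode-dependent dynamics}

When the modes control the volatility, we replace the scheme by a system of PDEs. Let $\Gamma$ be any finite set and write $z=(t,x)\in\R\times\R^d$. We consider
\begin{equation}\label{pde}
-\partial_tv^a-F^a(z,D_xv^a,D^2_{x}v^a)=G_\lambda^a(v),\qquad v(T,\cdot)=h,\qquad a\in\Gamma,
\end{equation}
under the following assumptions. Recall that a map is semialgebraic if its graph is defined by finitely many polynomial equations and inequalities.
\begin{enumerate}
\item[(H4)] $F^a(z,q,X)=\sup_\alpha\inf_\beta\{\frac12\mathrm{Tr}(\sigma\sigma^\top X)+b\cdot q+f\}$, where $\sigma$, $b$, $f$ are functions of $(a,\alpha,\beta,z)$. They are bounded and uniformly Lipschitz in $z$, and $\sigma$ may be degenerate.
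\item[(H5)] For each $\lambda\ge1$, $G_\lambda:\R^\Lambda\to\R^\Lambda$ is Lipschitz and satisfies \eqref{mp}. The map $(\lambda,y)\mapsto G_\lambda(y)$ is semialgebraic.
\item[(H6)] $h$ is bounded and uniformly continuous, and $\sup_{\lambda,x}|G_\lambda(h(x))|<\infty$.
\end{enumerate}
One example is $G_{\theta\lambda,(1-\theta)\lambda}(g,\cdot)$ with $h\in D(g)$ and constant non-negative costs, which may now depend on the modes of both players. A more general one is the operator of a finite stochastic game played at rate $\lambda$,
$$G^a_\lambda(y)=\lambda\,\mathrm{val}_{i,j}\Big[r(a,i,j)+\sum_bq(b|a,i,j)(y^b-y^a)\Big],$$
when $h$ takes its values in the zero set of $G_1$. Here $\mathrm{val}$ is the value of a matrix game, $r$ is a lump payment and $q\ge0$. This allows simultaneous moves and random outcomes.

For fixed $\lambda$, \eqref{pde} is a monotone system. It satisfies the comparison principle for bounded functions, and has a unique bounded continuous viscosity solution $v^\lambda$ on $[-1,T]\times\R^d$ (see \cite{IK2,CIL}).

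\begin{thm}\label{pdethm}
Under (H4)--(H6), $v^\lambda$ converges locally uniformly on $[0,T]\times\R^d$ as $\lambda\to\infty$.
\end{thm}

\begin{proof}
{\bf Step 1. Barriers and resolvents.}
By \eqref{mp}, $G_\lambda$ is unchanged when the same number is added to all components. Compare $v^\lambda$ with
$$h(x_0)\pm\Big(\eta+C_\eta\frac{|x-x_0|^2}{1+|x-x_0|^2}+C'_\eta(T-t)\Big).$$
This gives a modulus $\omega$, independent of $\lambda$, such that
\begin{equation}\label{barrier}
|v^\lambda(t,x)-h(x)|\le\omega(T-t).
\end{equation}

Let $\tau>0$. By \eqref{mp}, the map $I-\tau G_\lambda$ does not decrease distances. It is therefore injective with closed range, and it is onto by invariance of domain. Its inverse $J_{\lambda,\tau}$ is semialgebraic in $(\lambda,y)$, and \eqref{mp} gives
\begin{equation}\label{top}
\max_a\big(J_{\lambda,\tau}(y)-J_{\lambda,\tau}(y')\big)^a\le\max_a(y-y')^a.
\end{equation}
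By (H6), $J_{\lambda,\tau}(y)$ is bounded in $\lambda$. A bounded semialgebraic function of $\lambda$ converges. So $J_\tau=\lim_\lambda J_{\lambda,\tau}$ exists, is semialgebraic and satisfies \eqref{top}.

\medskip\noindent{\bf Step 2. Regularized limits.}
If the theorem fails, the relaxed upper and lower limits differ at some $z_0\in[0,T]\times\R^d$. So there are $c>0$, an index $a$, and sequences $\lambda_r,\lambda'_r\to\infty$ and $z_r,z'_r\to z_0$, such that $v^{\lambda_r,a}(z_r)-v^{\lambda'_r,a}(z'_r)\ge2c$. On $Q=[-1,T]\times\R^d$ and for $\eps\in\{2^{-j}\}$, put
$$U_r^a(z)=\sup_{\hat z\in Q}\Big(v^{\lambda_r,a}(\hat z)-\frac{|z-\hat z|^2}{2\eps}\Big),\qquad W_r^a(z)=\inf_{\hat z\in Q}\Big(v^{\lambda'_r,a}(\hat z)+\frac{|z-\hat z|^2}{2\eps}\Big).$$
These functions are bounded and, for fixed $\eps$, equi-Lipschitz. Along a subsequence they converge locally uniformly, for every $\eps$, to a semiconvex $U$ and a semiconcave $W$. We have $\max_a(U-W)^a(z_0)\ge2c$.

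Let $Q_\eps$ be the set of points of $Q$ at distance more than $C\sqrt\eps$ from its boundary, with $C$ so large that the extremal points $\hat z$ are interior. Write $\nabla$ for the gradient in $z$, and
$$H^a_\pm[\varphi](z)=-\partial_t\varphi(z)-F^a\big(z\pm\eps\nabla\varphi(z),D_x\varphi(z),D_x^2\varphi(z)\big).$$
Suppose that $\varphi$ is $\mathcal C^2$ and that $U^a_r-\varphi$ has a local maximum at $z\in Q_\eps$. Then $\hat z=z+\eps\nabla\varphi(z)$, a translate of $\varphi$ touches $v^{\lambda_r,a}$ from above at $\hat z$, and $a\in\argmax(v^{\lambda_r}(\hat z)-U_r(z))$. By \eqref{pde} and \eqref{mp},
\begin{equation}\label{visc}
H_+^a[\varphi](z)\le G^a_{\lambda_r}(U_r(z)).
\end{equation}
The reverse inequality, with $H_-$, holds for $W_r$ at local minima.

\medskip\noindent{\bf Step 3. Inequalities almost everywhere.}
By Alexandrov's theorem (A4), $k^a=H^a_+[U^a]$ and $k'^a=H^a_-[W^a]$ are defined a.e. We claim that, a.e. in $Q_\eps$ and for all rational $\tau>0$,
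\begin{equation}\label{ae}
U\le J_\tau(U-\tau k),\qquad W\ge J_\tau(W-\tau k').
\end{equation}
By symmetry it suffices to prove the first inequality. Fix $\tau$ and $k_0\in\Q^\Lambda$, and put
$$\chi_\lambda(y)=J_{\lambda,\tau}(y-\tau k_0),\qquad\chi=\lim_\lambda\chi_\lambda,\qquad\mu(y)=\max_a(y-\chi(y))^a.$$
By Lemma \ref{A3}, $\R^\Lambda$ is a finite union of $\mathcal C^2$ submanifolds $\Sigma$ on which $\argmax(y-\chi(y))$ is constant and $\chi_\lambda\to\chi$ locally in $\mathcal C^2$.

At almost every $z$, the function $U$ has a second order Taylor polynomial $\Pi$, and $z$ is a density point of $U^{-1}(\Sigma)$ for the manifold $\Sigma$ containing $U(z)$. Let $\pi$ be a $\mathcal C^2$ retraction of a neighbourhood of $U(z)$ onto $\Sigma$, and let $V=\pi\circ\Pi$. The $\mathcal C^2$ function $V-\Pi$ is $o(|\cdot-z|^2)$ on a set of density one at $z$. So its derivatives of order at most two vanish at $z$, and $V=U+o(|\cdot-z|^2)$.

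For $\delta>0$, define the vector-valued test functions
$$\varphi_r^a=\chi^a_{\lambda_r}(V)+\mu(V)+\delta|\cdot-z|^2.$$
Near $z$ they converge in $\mathcal C^2$ to $\varphi^a=\chi^a(V)+\mu(V)+\delta|\cdot-z|^2$. We have
$$\max_a(U-\varphi)^a=o(|\cdot-z|^2)-\delta|\cdot-z|^2,$$
and this has a strict local maximum at $z$. Hence $\max_a(U_r-\varphi_r)^a$ has local maxima at points $\zeta_r\to z$. Along a subsequence they are attained at a fixed index $a$, which belongs to $\argmax(y-\chi(y))$ for $y=U(z)$, and thus for all $y\in\Sigma$. So $\varphi^a=V^a+\delta|\cdot-z|^2$ near $z$. By \eqref{visc}, \eqref{mp} and the definition of the resolvent,
$$H^a_+[\varphi^a_r](\zeta_r)\le G^a_{\lambda_r}(\varphi_r(\zeta_r))=k_0^a+\tau^{-1}\big(\chi_{\lambda_r}(V)-V\big)^a(\zeta_r).$$
Letting $r\to\infty$ and then $\delta\to0$, we obtain $k^a(z)\le k_0^a-\mu(U(z))/\tau$. Therefore
$$\max_a\big(U(z)-J_\tau(U(z)-\tau k_0)\big)^a\le\tau|k_0-k(z)|.$$
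This holds a.e. for all rational $k_0$ and $\tau$. Letting $k_0\to k(z)$ proves \eqref{ae}.

\medskip\noindent{\bf Step 4. Comparison.}
Let $\psi(z)=\eta/(1+t)+\eta'(1+|x|^2)^{1/2}$, with $0<\eta'\le\eta$ and $\eta$ so small that $\psi(z_0)\le c$. On $Q\times Q$, consider
$$\Theta_\eps(z,z')=\max_a\big(U^a(z)-W^a(z')\big)-\frac{|z-z'|^2}{2\eps}-\psi(z).$$
Its maximum $M_\eps\ge c$ is attained at some $(z_\eps,z'_\eps)$. Since $U$ increases and $W$ decreases with $\eps$,
$$\frac{|z_\eps-z'_\eps|^2}{4\eps}\le M_{2\eps}-M_\eps.$$
Thus $M_\eps$ is monotone and bounded, and the right-hand side tends to $0$. For small $\eps$ both points lie in $Q_\eps$, by \eqref{barrier} near $t=T$ and by the choice of $\psi$ near $t=-1$.

The function $\Theta_\eps$ is locally semiconvex. Subtract $|(z,z')-(z_\eps,z'_\eps)|^4$ and apply Jensen's lemma (A4). We get pairs $(z,z')\to(z_\eps,z'_\eps)$ that are local maxima of $\Theta_\eps$ up to perturbations whose first and second derivatives are $o(1)$. We can choose them so that $U$ and $W$ have second order expansions at $z$ and $z'$, and \eqref{ae} holds at both points. By \eqref{ae} and \eqref{top},
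$$\max_a\big(U(z)-W(z')\big)^a\le\max_a\big(U(z)-W(z')-\tau(k(z)-k'(z'))\big)^a.$$
Taking $\tau$ small, we find $a\in\argmax(U(z)-W(z'))$ with $k^a(z)\le k'^a(z')$.

For this index, up to terms $o(1)$, the conditions for a maximum read $\nabla U^a(z)-\nabla\psi(z)=\nabla W^a(z')=(z-z')/\eps$ and
$$\begin{pmatrix}D_x^2U^a(z)-D_x^2\psi(z)&0\\0&-D_x^2W^a(z')\end{pmatrix}\le\frac1\eps\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$
The two points at which $F^a$ is evaluated in $k^a$ and $k'^a$ are then at distance at most $\varrho+o(1)$, where $\varrho=3|z_\eps-z'_\eps|+C_\eta\eps$. By (H4) and the matrix inequality, we get in the limit
$$0\ge\frac\eta{(1+T)^2}-C\eta'-C\Big(\frac{\varrho^2}\eps+\varrho\Big).$$
Since $\varrho^2/\eps\to0$, this is false when first $\eta'$ and then $\eps$ are chosen small enough. The theorem follows.
\end{proof}

\section{Appendix}

\noindent{\bf A1.} \emph{The maximum of finitely many semimartingales.}

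\begin{lem}\label{A1}
Let $X^1,\dots,X^q$ be RCLL processes with $\E\sup_t|X^i_t|^2<\infty$ and $dX^i=dV^i+\zeta^idB$, where $V^i$ is adapted and of finite variation. Put $X^0=0$ and $M=\max_{0\le i\le q}X^i$. Let $\iota$ be a predictable index such that $X^{\iota_t}_{t-}=M_{t-}$, with $\iota_t=0$ when $M_{t-}=0$. Suppose that, on $\{\iota\neq0\}$,
$$dV^{\iota}\ge-(\mu M+C_0|\zeta^\iota|)dt-d\rho,$$
where $\mu\in\R$ and $\rho$ is adapted, RCLL and non-decreasing. Then there is a probability $\P'$, obtained from $\P$ by a Girsanov kernel bounded by $C_0$, such that for all $t$ and all stopping times $\tau\in[t,T]$,
$$M_t\le\E^{\P'}\Big[e^{\mu(\tau-t)}M_\tau+\int_{(t,\tau]}e^{\mu(s-t)}d\rho_s\,\Big|\,\mathcal F_t\Big].$$
\end{lem}

\begin{proof}
For a non-negative semimartingale $R$, the Meyer--Tanaka formula for $R=R^+$ shows that $\int\ind_{\{R_-=0\}}dR$ is non-decreasing. Taking $R=M-X^i$ gives $dM\ge\sum_i\ind_{\{\iota=i\}}dX^i$. With the kernel $\vartheta=C_0\ind_{\{\zeta^\iota\ne0\}}\zeta^\iota/|\zeta^\iota|$, we obtain
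$$dM\ge-\mu Mdt-d\rho+\zeta^\iota(dB-\vartheta dt).$$
Multiply by $e^{\mu t}$, apply Girsanov's theorem and localize. The localization can be removed because $\sup_tM_t$ is $\P'$-integrable.
\end{proof}

\noindent{\bf A2.} \emph{Differentiation of increasing processes.}

\begin{lem}\label{A2}
Let $\rho$ be predictable, integrable and non-decreasing. Suppose that $d\rho=\rho'dt+dA$, where $\rho'$ is predictable and $A$ is carried by a predictable $d\P\otimes dt$-null set. Consider nested finite partitions of $[0,T]$ whose mesh tends to $0$. If $(s,s']$ denotes the interval containing $t$, then $(s'-s)^{-1}\E_s[\rho_{s'}-\rho_s]\to\rho'_t$ a.e.
\end{lem}

\begin{proof}
For each partition, take the $\sigma$-field generated by the sets $F\times(s,s']$ with $F\in\mathcal F_s$. These $\sigma$-fields increase to the predictable one. On each of them, the quotient is the density of $d\P\,d\rho$ with respect to $d\P\otimes dt$. By the martingale convergence theorem for measures, these densities converge a.e. to the density of the absolutely continuous part.
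\end{proof}

\noindent{\bf A3.} \emph{Limits of semialgebraic families.}
We use the following facts (see \cite{vdD}). First order formulas over the reals define semialgebraic sets. Semialgebraic sets split into finitely many $\mathcal C^3$ cells, on which given semialgebraic maps are $\mathcal C^3$. A semialgebraic subset of $\R^e$ with empty interior is nowhere dense and has dimension less than $e$.

\begin{lem}\label{A3}
Let $S$ be a semialgebraic set, let $(\lambda,y)\mapsto\chi_\lambda(y)$ be semialgebraic on $[1,\infty)\times S$, and suppose that $\chi_\lambda\to\chi$ pointwise. Then $S$ is a finite disjoint union of $\mathcal C^2$ submanifolds $\Sigma$ with the following property. Each point of $\Sigma$ has a neighbourhood in $\Sigma$ on which $\chi_\lambda$ is $\mathcal C^2$ for large $\lambda$ and converges to $\chi$ in $\mathcal C^2$.
\end{lem}

\begin{proof}
We argue by induction on $\dim S$. By cell decomposition we may assume that $S$ is open in some $\R^e$. The points that have such a neighbourhood form an open semialgebraic set. It suffices to show that this set is dense, since its complement then has smaller dimension.

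By cell decomposition in $(y,\lambda)$, any ball contains a ball on which $\chi$ and all $\chi_\lambda$ with $\lambda$ large are $\mathcal C^3$. Let $\varphi_\lambda$ be a component of $\chi_\lambda-\chi$. At each point, $\partial_i\varphi_\lambda$ has a limit in $[-\infty,\infty]$. Suppose that this limit is non-zero on an open set. Baire's theorem then gives a ball and an integer $j$ such that $|\partial_i\varphi_\lambda|\ge1/j$ on the ball for all $\lambda\ge j$. By the mean value theorem, this contradicts $\varphi_\lambda\to0$. So the first derivatives tend to $0$ pointwise on a smaller ball.

Repeat the argument for the derivatives of orders two and three. A last use of Baire's theorem gives a ball on which the third derivatives are bounded, uniformly for large $\lambda$. On this ball the convergence holds in $\mathcal C^2$.
\end{proof}

\noindent{\bf A4.} \emph{Semiconvex functions} (\cite{CIL}, Theorem A.2 and Lemma A.3).
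A semiconvex function $\Theta$ has a second order Taylor expansion at almost every point (Alexandrov). Suppose that $\Theta$ has a strict local maximum at $\hat z$, and let $\delta>0$. Then the points within $\delta$ of $\hat z$ at which $\Theta+\langle p,\cdot\rangle$ has a local maximum, for some $|p|\le\delta$, form a set of positive measure (Jensen).

\end{document}
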